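\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\LSI}{\operatorname{LSI}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\II}{\mathbb I}\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The sharp form of Gross' integration lemma\\ for quantum Markov semigroups}
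\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardet and Rouz\'e showed that weak logarithmic Sobolev inequalities (LSI) imply hypercontractivity (HC) of a non-primitive quantum Markov semigroup in amalgamated $\LL_p$ norms. Their weak constant increases by a term that depends on the centre of the decoherence-free algebra. We prove three results. First, this term can be removed, so that the two families of inequalities are equivalent with the same constants. Second, an LSI at a single exponent implies HC from $\LL_q$ to $\LL_p$ after an explicit time, with the same weak constant and no regularity assumption. Third, this time is optimal for every $q<p$, both among all semigroups and among the reversible (KMS-symmetric) ones: before it, the norm admits no dimension-free bound. In particular, Gross' equivalence between the $2$-LSI and HC with the same constant is false for reversible quantum semigroups, even primitive ones. The best universal lower bound on the HC constant, and on the modified log-Sobolev constant, is $\pi/4$ times the log-Sobolev constant in the reversible case, and $1/2$ times it in general.
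\end{abstract}

\section{Introduction}

An open quantum system loses its coherence through contact with its environment. In the Markovian regime this process is described by a quantum Markov semigroup (QMS), and hypercontractivity is one of the main tools for estimating its speed. Hypercontractivity is rarely checked directly. For a reversible Markov chain one uses Gross' theorem \cite{Gross,DSC}, which identifies it with a single logarithmic Sobolev inequality, constants included.

The quantum theory was developed for primitive QMS by Olkiewicz and Zegarlinski \cite{OZ} and by Kastoryano and Temme \cite{KT}. Bardet and Rouz\'e \cite{BR} extended it to non-primitive QMS, using the amalgamated norms of Junge and Parcet \cite{JP} and the approach of Beigi and King \cite{BK}. Their version of Gross' lemma differs from the classical one in two ways. The weak constant $d$ becomes $d+\ln|I|$, where $|I|$ is the number of blocks of the decoherence-free algebra, and they expected that exact equivalence fails. Moreover, the LSI is needed at every exponent, unless the generator satisfies an extra hypothesis called $\LL_p$-regularity.

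Regularity is now well understood. It holds under GNS detailed balance \cite{Bar,BDR}. Its strong form, conjectured in \cite{KT} for all reversible primitive QMS, is false \cite{BRS,Wang}. Gao and Wang \cite{GW2} compared the entropy production with the $\LL_2$ Dirichlet form by Harnack's inequality, and Wang \cite{Wang} then found the sharp comparison between the $\LL_p$ and $\LL_2$ Dirichlet forms. For primitive QMS this yields the best previous passage from LSI to HC known to us \cite[Corollary 1.2]{Wang}. It does not determine the best possible one, because an operator that is extremal for the comparison of forms need not be extremal for the LSI.

\paragraph{Informal presentation:}
Consider a primitive QMS with invariant state $\sigma$, and write $\theta=1/p$. Gross' argument rests on the identity
\[
\frac{d}{dt}\ln\|\cP_t(X)\|_{1/\theta(t),\sigma}=-\dot\theta\,D(\rho\|\sigma)-g_\rho(\theta),
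\]
where $\rho$ is a state built from $\cP_t(X)$ and $g_\rho(\theta)$ is a multiple of the $\LL_{1/\theta}$ Dirichlet form. The $2$-LSI with constant $c$ says that $2c\,g_\rho(1/2)\ge D(\rho\|\sigma)$. If it implies $2c\,g_\rho(\theta)\ge w(\theta)D(\rho\|\sigma)$, then $\cP_t$ is a contraction from $\LL_q$ to $\LL_p$ at time $2c\int_{1/p}^{1/q}d\theta/w(\theta)$. The first row of the following table is the classical answer. We show that the other two rows are the optimal answers in their classes.
\[
\begin{array}{l|c|c}
\text{class of QMS}& w(\theta)&\text{time from $\LL_2$ to $\LL_p$}\\ \hline
\text{GNS detailed balance}&4\theta(1-\theta)&\frac c2\ln(p-1)\\[2pt]
\text{reversible}&\sin\pi\theta&\frac{2c}{\pi}\ln\cot\frac{\pi}{2p}\\[2pt]
\text{arbitrary}&2\min\{\theta,1-\theta\}&c\ln\frac p2
\end{array}
\]

\subsection*{Our contribution}

We first remove the term $\ln|I|$ from the main theorem of \cite{BR} (Theorem \ref{thm:gross}). We then derive HC from one weak LSI, at any exponent and for any QMS with a faithful invariant state (Theorem \ref{thm:one}). In the reversible case the profile $\sin\pi\theta$ is that of \cite{GW2,Wang}, and its sufficiency for the strong $2$-LSI of a primitive QMS is due to Wang. Without reversibility, Wang's sharp comparison of forms gives the profile $\tan(\frac\pi2\min\{\theta,1-\theta\})$. We obtain a larger one by applying the LSI along the whole modular orbit of $\rho$. This step is an infinitesimal version of the interpolation argument of \cite[Lemma 3.1]{GW1}, whose hypothesis is hypercontractivity for short times. It recovers the profile known for non-reversible Markov chains \cite[Lemma 2.6]{DSC}.

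Finally, we prove that both times are optimal (Theorem \ref{thm:opt}). The examples have a log-Sobolev constant that can be computed asymptotically. They also carry a wave packet that saturates Gross' differential inequality along an entire trajectory.

\subsection*{Layout of the paper}

Section \ref{sec:prelim} fixes the setting and states the results. Section \ref{sec:norms} studies the optimiser in the amalgamated norms. Section \ref{sec:gross} proves the implications from LSI to HC, and Section \ref{sec:opt} proves their optimality. One approximation lemma is postponed to Appendix \ref{app}.

\section{Preliminaries and statement of the main results}\label{sec:prelim}

\subsection{Decohering quantum Markov semigroups}

All Hilbert spaces are finite dimensional. Let $\cP_t=e^{t\cL}$ be a semigroup of unital completely positive maps on $\cB(\cH)$ with a faithful invariant state. As in \cite{BR}, we call it \emph{decohering}. Let $\cN$ be its decoherence-free algebra, that is, the intersection of the multiplicative domains of the $\cP_t$. Let $E_\cN$ be the conditional expectation onto $\cN$ that preserves the invariant states, and put $\sigma=E_{\cN*}(\II/\dim\cH)$. We use the following standard facts, for which see \cite[Sections 2 and 3]{BR}. (Numbers in \cite{BR} refer to the arXiv version.)
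\begin{itemize}
\item The state $\sigma$ is faithful, is invariant under $\cP_t$ and $E_\cN$, and commutes with $\cN$. The map $E_\cN$ commutes with $X\mapsto\sigma^{iy}X\sigma^{-iy}$ for $y\in\RR$.
\item Each $\cP_t$ restricts to a $*$-automorphism of $\cN$, and $\cP_t(AXB)=\cP_t(A)\cP_t(X)\cP_t(B)$ for $A,B\in\cN$.
\end{itemize}
The QMS is \emph{primitive} if $\cN=\CC\II$. It is \emph{reversible} if $\cL$ is self-adjoint for the inner product $\Tr(\sigma^{1/2}X^*\sigma^{1/2}Y)$. It satisfies \emph{GNS detailed balance} if $\cL$ is self-adjoint for $\Tr(\sigma X^*Y)$.

\subsection{Weighted norms and $\LL_p$ Dirichlet forms}

For $z\in\CC$, put $\Gamma^z(X)=\sigma^{z/2}X\sigma^{z/2}$ and $\cL_z=\Gamma^z\circ\cL\circ\Gamma^{-z}$. The weighted norms are $\|X\|_{p,\sigma}=\|\Gamma^{1/p}(X)\|_p$, where $\|\cdot\|_p$ is the Schatten norm. Each $\cP_t$ is a contraction for them. For $q\le p$ and $s=1/q-1/p$, the amalgamated norm is
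\[
\|X\|_{(q,p),\cN}=\inf\big\{\|A\|_{2/s,\sigma}\|Y\|_{p,\sigma}\|B\|_{2/s,\sigma}:\ X=AYB,\ A,B\in\cN\big\}.
\]
It equals $\|X\|_{p,\sigma}$ in the primitive case. We write
\[
\|\cP_t\|_{q\to p,\cN}=\sup_{X\neq0}\frac{\|\cP_t(X)\|_{(q,p),\cN}}{\|X\|_{q,\sigma}},
\]
which is a non-increasing function of $t$.

For a faithful state $\rho$, define
\[
D_\cN(\rho)=D(\rho\|E_{\cN*}\rho),\qquad g_\rho(z)=-\Tr\big[\rho^{1-z}\cL_z(\rho^z)\big],
\]
where $D(\rho\|\omega)=\Tr\rho(\ln\rho-\ln\omega)$. The function $g_\rho$ goes back to \cite{KT} and is studied on the strip in \cite{GW2,Wang}. It is entire and bounded on vertical strips. Unitality and invariance of $\sigma$ give
\begin{equation}\label{eq:ends}
g_\rho(0)=g_\rho(1)=0,\qquad g_\rho'(1)=\Tr\big[\cL_1(\rho)(\ln\rho-\ln\sigma)\big].
\end{equation}

Every $X>0$ with $\|X\|_{q,\sigma}=1$ has the form $\Gamma^{-1/q}(\rho^{1/q})$. For such $X$, the entropy and the Dirichlet forms of \cite{BR} are
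\[
\operatorname{Ent}_{q,\cN}(X)=\tfrac1qD_\cN(\rho),\qquad \cE_{q,\cL}(X)=\tfrac{q}{2(q-1)}g_\rho(1/q)\quad(q>1),\qquad\cE_{1,\cL}(X)=-\tfrac12g_\rho'(1);
\]
see \cite[Lemma 3.3]{BR} for the first identity. By homogeneity, their inequality $\operatorname{Ent}_{q,\cN}(X)\le c\,\cE_{q,\cL}(X)+\frac{2d}q\|X\|_{q,\sigma}^q$ takes the form used below.

\subsection{DF-hypercontractivity and the log-Sobolev inequality}

\begin{definition}
Let $c>0$ and $d\ge0$.
\begin{itemize}
\item[1)] For $q=1/\theta>1$, $\LSI_q(c,d)$ means that every faithful state satisfies
\begin{equation}\label{eq:lsi}
g_\rho(\theta)\ge\frac{2\theta(1-\theta)}{c}\big(D_\cN(\rho)-2d\big).
\end{equation}
For $q=1$ the inequality is $-g'_\rho(1)\ge\frac2c(D_\cN(\rho)-2d)$.
\item[2)] $\HC_q(c,d)$ means that $\|\cP_t\|_{q\to p,\cN}\le e^{2d(1/q-1/p)}$ whenever $q\le p\le1+(q-1)e^{2t/c}$.
\end{itemize}
\end{definition}

For $q>1$, \cite[Theorem 2.3]{BR} states that $\HC_q(c,d)$ implies $\LSI_q(c,d)$. It also states that $\LSI_u(c,d)$ for all $u\ge q$ implies $\HC_q(c,d+\ln|I|)$. Our first result makes the second implication exact.

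\begin{theorem}\label{thm:gross}
Let $(\cP_t)$ be a decohering QMS, $1<q<p<\infty$ and $d\ge0$. Suppose that $\LSI_u(c(u),d)$ holds for all $u\in[q,p]$, where $c(\cdot)$ is positive and continuous. Then
\[
\|\cP_t\|_{q\to p,\cN}\le e^{2d(1/q-1/p)}\qquad\text{for all }\ t\ge\int_q^p\frac{c(u)}{2(u-1)}\,du .
\]
In particular, $\LSI_u(c,d)$ holds for all $u\ge q$ if and only if $\HC_u(c,d)$ holds for all $u\ge q$.
\end{theorem}

We next assume the LSI at a single exponent $r\in(1,\infty)$. Put $\beta=1/r$. We treat two cases in parallel, with profile $w=\min\{w_1,w_2\}$ on $[0,1]$, where
\begin{equation}\label{eq:w}
(w_1(\theta),w_2(\theta))=
\begin{cases}
\big(\frac{1-\theta}{1-\beta},\ \frac{\theta}{\beta}\big)&\text{in the general case},\\[4pt]
\big(\frac{\sin\pi\theta}{\sin\pi\beta},\ 1\big)&\text{in the reversible case}.
\end{cases}
\end{equation}
Given $c>0$, define
\begin{equation}\label{eq:T}
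c_q=\frac{c}{\beta(1-\beta)}\,\frac{\theta(1-\theta)}{w(\theta)}\bigg|_{\theta=1/q},
\qquad
T(q,p)=\frac{c}{2\beta(1-\beta)}\int_{1/p}^{1/q}\frac{d\theta}{w(\theta)},
\end{equation}
and let $c_1=\lim_{q\downarrow1}c_q$.

\begin{theorem}\label{thm:one}
Suppose that a decohering QMS satisfies $\LSI_r(c,d)$. Then it satisfies $\LSI_q(c_q,d)$ for every $q\in[1,\infty)$, and
\[
\|\cP_t\|_{q\to p,\cN}\le e^{2d(1/q-1/p)}\qquad\text{for }1<q<p<\infty\text{ and }t\ge T(q,p).
\]
This holds with the general profile for every QMS, and with the reversible profile for reversible QMS.
\end{theorem}

None of these constants can be improved, even if one allows a larger weak constant in the conclusion.

\begin{theorem}\label{thm:opt}
Fix $r\in(1,\infty)$, $c>0$ and $d>0$. If $r=2$, the value $d=0$ is also allowed. Let $\mathfrak C$ be the class of primitive QMS, of any finite dimension, that satisfy $\LSI_r(c,d)$. In the reversible case, restrict $\mathfrak C$ to reversible QMS.
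\begin{itemize}
\item[(i)] If $1<q<p<\infty$ and $0\le t<T(q,p)$, then $\sup_{\mathfrak C}\|\cP_t\|_{q\to p,\cN}=\infty$.
\item[(ii)] If $1\le q<\infty$, $0<c'<c_q$ and $d'\ge0$, then some member of $\mathfrak C$ violates $\LSI_q(c',d')$.
\end{itemize}
\end{theorem}

For $r=2$ and reversible QMS, the threshold is
\[
T(q,p)=\frac{2c}{\pi}\ln\frac{\tan(\pi/2q)}{\tan(\pi/2p)} .
\]
This is strictly larger than the classical time $\frac c2\ln\frac{p-1}{q-1}$ for \emph{every} $q<p$, because $\sin\pi\theta<4\theta(1-\theta)$ on $(0,1)\setminus\{1/2\}$. The following corollary replaces \cite[Theorem 2.4 and Corollary 2.5]{BR}.

\begin{corollary}\label{cor}
For a decohering QMS, $\LSI_2(c,d)$ implies $\HC_2(\kappa c,d)$ and $\LSI_1(\kappa c,d)$, where
\[
\kappa=\begin{cases}1&\text{under GNS detailed balance},\\ 4/\pi&\text{for reversible QMS},\\ 2&\text{in general}.\end{cases}
\]
Under GNS detailed balance, $\LSI_2(c,d)$ and $\HC_2(c,d)$ are therefore equivalent. The values $4/\pi$ and $2$ are optimal for each of the two implications, already for primitive QMS and $d=0$.
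\end{corollary}

The constants do not depend on $\cN$ or on the dimension. Applying the corollary to $\mathrm{id}_k\otimes\cP_t$ thus gives the same implications for the completely bounded inequalities of \cite{BK,BR}.

\section{The optimiser in the amalgamated norms}\label{sec:norms}

Fix $q>1$, and let $\cS=\{A\in\cN:A>0,\ \Tr(\sigma A)=1\}$. For $Y>0$, $A\in\cS$ and $0<\theta\le1/q$, put $s=1/q-\theta$ and
\[
\Phi(Y,A,\theta)=\|A^{-s/2}YA^{-s/2}\|_{1/\theta,\sigma},\qquad\Psi(Y,\theta)=\inf_{A\in\cS}\Phi(Y,A,\theta).
\]
Let $\rho(Y,A,\theta)$ be the state proportional to $[\Gamma^\theta(A^{-s/2}YA^{-s/2})]^{1/\theta}$.

The loss in \cite{BR} comes from prescribing the mass of $A$ in each block of $\cN$. We minimise over all of $\cS$ instead. The next lemma extends the optimality condition of \cite{BK} from factors to arbitrary algebras. Uniqueness of the minimiser will not be needed.

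\begin{lemma}\label{lem:opt}
The infimum defining $\Psi(Y,\theta)$ is attained at some $A\in\cS$ such that $\rho=\rho(Y,A,\theta)$ satisfies $E_{\cN*}\rho=\sigma A$. Moreover, $\Psi$ is jointly continuous on $\{Y>0\}\times(0,1/q)$.
\end{lemma}

\begin{proof}
It suffices to find a minimiser with
\begin{equation}\label{eq:EL}
\Tr(\rho Z)=\Tr(\sigma AZ)\qquad(Z\in\cN).
\end{equation}
Indeed, we then have $\Tr(\rho E_\cN[X])=\Tr(\sigma E_\cN[AX])=\Tr(\sigma AX)$ for all $X$. Note that $\Tr(\sigma\,\cdot)$ is a faithful trace on $\cN$. If $s=0$, neither $\Phi$ nor $\rho$ depends on $A$, and we take for $A$ the density of $\Tr(\rho\,\cdot)|_\cN$ with respect to this trace.

Let $s>0$. If $Y\ge m\II$ with $m>0$, then
\[
\Phi(Y,A,\theta)\ge m\,\lambda_{\min}(\sigma)^\theta\|A^{-1}\|_\infty^s,\qquad\Phi(Y,\II,\theta)\le\|Y\|_\infty .
\]
The set $\cS$ is bounded. Hence the infimum can be restricted to a compact subset of $\cS$, locally uniformly in $(Y,\theta)$. This proves existence and continuity.

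Let $A$ be a minimiser and $Z=Z^*\in\cN$. For real $x$, put
\[
B_x=A^{-s/2}e^{xZ/2},\qquad A_x=(B_xB_x^*)^{-1/s}=(A^{s/2}e^{-xZ}A^{s/2})^{1/s}.
\]
Then $B_x=A_x^{-s/2}U_x$ for a unitary $U_x\in\cN$. Since $\cN$ commutes with $\sigma$,
\[
\ln\Phi\Big(Y,\frac{A_x}{\Tr(\sigma A_x)},\theta\Big)=s\ln\Tr(\sigma A_x)+\ln\big\|e^{xZ/2}\,\Gamma^\theta(A^{-s/2}YA^{-s/2})\,e^{xZ/2}\big\|_{1/\theta}.
\]
At $x=0$, the derivatives of the two terms on the right are $-\Tr(\sigma AZ)$ and $\Tr(\rho Z)$. Their sum vanishes, which gives \eqref{eq:EL}.
\end{proof}

\begin{lemma}\label{lem:diff}
Fix $Y>0$ and $A\in\cS$. For $h\ge0$ we have $\cP_h(A)\in\cS$. The function $\varphi(h,\theta)=\ln\Phi(\cP_h(Y),\cP_h(A),\theta)$ is smooth, and with $\rho=\rho(Y,A,\theta)$,
\[
\partial_h\varphi(0,\theta)=-g_\rho(\theta),\qquad\partial_\theta\varphi(0,\theta)=-D(\rho\|\sigma A).
\]
\end{lemma}

\begin{proof}
The map $\cP_h$ is an automorphism of $\cN$ and preserves $\sigma$, so $\cP_h(A)\in\cS$. By multiplicativity,
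\[
\varphi(h,\theta)=\ln\|\cP_h(A^{-s/2}YA^{-s/2})\|_{1/\theta,\sigma}.
\]
Put $\xi=\Gamma^\theta(A^{-s/2}YA^{-s/2})=\|\xi\|_{1/\theta}\,\rho^\theta$. The derivative of $\ln\|\cdot\|_{1/\theta}$ at $\xi$ in the direction $\dot\xi$ is $\Tr(\rho^{1-\theta}\dot\xi)/\|\xi\|_{1/\theta}$. Taking $\dot\xi=\cL_\theta(\xi)$ gives the first formula.

With $\omega=\sigma A$ we have $\xi=\omega^{\theta/2}(A^{-1/2q}YA^{-1/2q})\omega^{\theta/2}$. Differentiating $\varphi(0,\theta)=\theta\ln\Tr\xi^{1/\theta}$ gives
\[
\ln\Tr\xi^{1/\theta}-\tfrac1\theta\Tr(\rho\ln\xi)+\Tr(\rho\ln\omega)=-D(\rho\|\omega).\qedhere
\]
\end{proof}

\section{From the log-Sobolev inequality to DF-hypercontractivity}\label{sec:gross}

\subsection{The exact equivalence}

\begin{proof}[Proof of Theorem \ref{thm:gross}]
Let $T$ be the integral in the statement. By monotonicity we may take $t=T$. Let $\theta(t)$ solve $\dot\theta=-2\theta(1-\theta)/c(1/\theta)$ with $\theta(0)=1/q$, so that $\theta(T)=1/p$. For $X>0$, put
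\[
F(t)=\ln\Psi(\cP_t(X),\theta(t))+2d\,\theta(t).
\]
Fix $t\in[0,T)$, and take $A$ and $\rho$ from Lemma \ref{lem:opt} for $Y=\cP_t(X)$ and $\theta=\theta(t)$. Then $F(t+h)\le\varphi(h,\theta(t+h))+2d\,\theta(t+h)$, with equality at $h=0$. Since $\sigma A=E_{\cN*}\rho$, Lemma \ref{lem:diff} and \eqref{eq:lsi} give
\[
\limsup_{h\downarrow0}\frac{F(t+h)-F(t)}h\le-g_\rho(\theta)-\dot\theta\,\big(D_\cN(\rho)-2d\big)\le0 .
\]
The function $F$ is continuous on $(0,T]$, so it is non-increasing there. The same estimate at $t=0$ gives $\limsup_{h\downarrow0}F(h)\le F(0)$. Hence $F(T)\le F(0)$. Writing now $s=1/q-1/p$, this reads
\begin{equation}\label{eq:pos}
\Psi(\cP_T(X),1/p)\le e^{2ds}\|X\|_{q,\sigma}\qquad(X>0).
\end{equation}

For arbitrary $X$ we use the usual $2\times2$ matrix argument (cf.\ \cite{DJKR}). Put $\xi=\Gamma^{1/q}(X)$, and for $\delta>0$ let $X_1=\Gamma^{-1/q}(|\xi^*|)+\delta\II$ and $X_2=\Gamma^{-1/q}(|\xi|)+\delta\II$. Then
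\[
\begin{pmatrix}X_1&X\\X^*&X_2\end{pmatrix}\ge0,\qquad\|X_i\|_{q,\sigma}\le\|X\|_{q,\sigma}+\delta .
\]
Let $A_i$ attain $\Psi(\cP_T(X_i),1/p)$. Apply $\cP_T$ entrywise to this matrix, and multiply on both sides by $\operatorname{diag}(\sigma^{1/2p}A_1^{-s/2},\sigma^{1/2p}A_2^{-s/2})$. The result is positive, and a positive block matrix $(M_{ij})$ satisfies $\|M_{12}\|_p^2\le\|M_{11}\|_p\|M_{22}\|_p$. By \eqref{eq:pos},
\[
\|A_1^{-s/2}\cP_T(X)A_2^{-s/2}\|_{p,\sigma}\le e^{2ds}\big(\|X\|_{q,\sigma}+\delta\big).
\]
Since $\|A_i^{s/2}\|_{2/s,\sigma}=1$, the right side also bounds $\|\cP_T(X)\|_{(q,p),\cN}$. Let $\delta\to0$.

For constant $c$ we have $T=\frac c2\ln\frac{p-1}{q-1}$. The last assertion follows, its converse direction being \cite[Theorem 2.3(i)]{BR}.
\end{proof}

\subsection{From one exponent to all exponents}

The next lemma relates $g_\rho$ on a vertical line to the Dirichlet forms along the modular orbit of $\rho$.

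\begin{lemma}\label{lem:orbit}
Let $\rho_y=\sigma^{iy/2}\rho\,\sigma^{-iy/2}$. For all real $\theta$ and $y$,
\[
\re g_\rho(\theta+iy)\ge\tfrac12\big(g_{\rho_y}(\theta)+g_{\rho_{-y}}(\theta)\big).
\]
\end{lemma}

\begin{proof}
Write $\cL$ in Lindblad form, $\cL(X)=\sum_kL_k^*XL_k-G^*X-XG$. Put
\[
G(z)=\sigma^{-z/2}G\sigma^{z/2},\qquad F_k(z)=\rho^{z/2}\sigma^{-z/2}L_k\sigma^{z/2}\rho^{(1-z)/2}.
\]
Cyclicity of the trace gives
\[
g_\rho(z)=\Tr\rho G(z)+\overline{\Tr\rho G(\bar z)}-\sum_k\Tr\big[F_k(\bar z)^*F_k(z)\big].
\]
Let $e(z)=2\re\Tr\rho G(z)-\sum_k\|F_k(z)\|_2^2$. Then
\[
\re g_\rho(z)=\tfrac12\big(e(z)+e(\bar z)\big)+\tfrac12\sum_k\|F_k(z)-F_k(\bar z)\|_2^2 .
\]
Imaginary powers of $\rho$ and $\sigma$ are unitary, so $e(\theta+iy)=g_{\rho_y}(\theta)$.
\end{proof}

We also use the Poisson formula for the strip. Suppose that $v$ is harmonic in $0<\re z<1$, bounded and continuous up to the boundary, and that $v(iy)=v(1+iy)$. Then
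\begin{equation}\label{eq:poisson}
\frac{v(\theta)}{\sin\pi\theta}=\int_\RR\frac{\cosh\pi y}{\cosh^2\pi y-\cos^2\pi\theta}\,v(iy)\,dy\qquad(0<\theta<1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix a faithful state $\rho$, and put $v=\re g_\rho$ and $m=\frac{2\beta(1-\beta)}c(D_\cN(\rho)-2d)$. We claim that
\begin{equation}\label{eq:claim}
g_\rho(\theta)\ge m\,w(\theta)\qquad(0\le\theta\le1).
\end{equation}
By Lemma \ref{lem:orbit} and \eqref{eq:ends}, $v\ge0$ on the lines $\re z=0$ and $\re z=1$. As $v$ is bounded and harmonic, $v\ge0$ on the strip between them. We may therefore assume $m>0$.

The map $E_{\cN*}$ commutes with the modular group, so $D_\cN(\rho_y)=D_\cN(\rho)$. Applying $\LSI_r(c,d)$ to $\rho_y$ and $\rho_{-y}$, we obtain $v\ge m$ on the whole line $\re z=\beta$. The minimum principle on the two strips $0\le\re z\le\beta$ and $\beta\le\re z\le1$ now gives \eqref{eq:claim} for the general profile.

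If $\cL$ is reversible, then $g_\rho(1-z)=g_\rho(z)$. Thus $v\ge m$ also on the line $\re z=1-\beta$, and hence between the two lines. This proves \eqref{eq:claim} when $\sin\pi\theta\ge\sin\pi\beta$. For the remaining $\theta$ we argue as in \cite{Wang}. We have $v(1+iy)=v(-iy)=v(iy)\ge0$, and the kernel in \eqref{eq:poisson} increases with $\cos^2\pi\theta$. Therefore
\[
\frac{g_\rho(\theta)}{\sin\pi\theta}\ge\frac{g_\rho(\beta)}{\sin\pi\beta}\ge\frac m{\sin\pi\beta},
\]
which completes the proof of \eqref{eq:claim}.

For $q>1$, inequality \eqref{eq:claim} at $\theta=1/q$ is $\LSI_q(c_q,d)$. Dividing by $1-\theta$ and letting $\theta\uparrow1$ gives the case $q=1$. Finally $\int_q^p\frac{c_u}{2(u-1)}du=T(q,p)$, so Theorem \ref{thm:gross} gives the norm bound.
\end{proof}

\section{Optimality of the constants}\label{sec:opt}

Multiplying $\cL$ by a constant, we may assume $c=2\beta(1-\beta)$. Then $\LSI_r(c,d)$ reads $D_\cN(\rho)\le g_\rho(\beta)+2d$, and
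\[
T(q,p)=\int_{1/p}^{1/q}\frac{d\theta}{w(\theta)},\qquad c_{1/\theta}=\frac{2\theta(1-\theta)}{w(\theta)},\qquad c_1=\frac2{|w_1'(1)|}.
\]

\subsection{A class of primitive QMS}

A \emph{symbol of step $\eps>0$} is a finite sum $\gamma(z)=\sum_{k\in\mathbb Z}\gamma_ke^{\eps kz}$ with real coefficients such that
\begin{equation}\label{eq:symbol}
\gamma(\beta)=1,\qquad\gamma(1/2)>0,\qquad\re\gamma(\theta+iy)\ge\gamma(\theta)\ge0\quad(0\le\theta\le1,\ y\in\RR).
\end{equation}
It is \emph{symmetric} if $\gamma(1-z)=\gamma(z)$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:symbols}
In each case of \eqref{eq:w} there is a sequence of pairs of symbols $(\gamma^{(1)},\gamma^{(2)})$, the two symbols of a pair having the same step, such that $\gamma^{(i)}\to w_i$ uniformly on $[0,1]$, $\gamma^{(1)}(1)=0$ and $(\gamma^{(1)})'(1)\to w_1'(1)$. In the reversible case the symbols are symmetric.
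\end{lemma}

Fix one such pair. All asymptotic notation in this section refers to $n\to\infty$ with this pair fixed. Let $J=\{n,n+1,\dots,n^3\}$. On $\ell^2(J)$, let $a$ be multiplication by $\eps j$, and define band matrices by
\[
K^{(i)}_{j,j+k}=\gamma^{(i)}_k\,\eps\sqrt{j(j+k)},\qquad K^{(i)}_\theta=e^{-\theta a}K^{(i)}e^{\theta a}.
\]
Then $K^{(i)}_\theta=a^{1/2}C\,a^{1/2}$, where $C$ is the compression to $\ell^2(J)$ of the convolution operator on $\ell^2(\mathbb Z)$ with Fourier multiplier $y\mapsto\gamma^{(i)}(\theta+iy)$. By \eqref{eq:symbol},
\begin{equation}\label{eq:accretive}
K^{(i)}_\theta+(K^{(i)}_\theta)^*\ge2\gamma^{(i)}(\theta)\,a\ge0,\qquad\|K_\theta^{(i)}\|_\infty=O(n^3)\qquad(0\le\theta\le1).
\end{equation}
If the symbol is symmetric, then $K^{(i)}_{1/2}$ is self-adjoint.

Let $\cH=\CC\Omega\oplus\cK$ with $\cK=\ell^2(J)\oplus\ell^2(J)$, and let $\Pi$ be the projection onto $\Omega$. We let $a$ act on both copies of $\ell^2(J)$, put $K_\theta=K_\theta^{(1)}\oplus K_\theta^{(2)}$, and extend these operators by $0$ on $\Omega$. Let $V$ be the unitary that fixes $\Omega$ and exchanges the two copies. Define
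\[
Z=\Tr e^{-2a},\qquad\sigma=\frac{e^{-2a}}Z,\qquad R_\theta=K_\theta+K_\theta^*,\qquad b=\tfrac12\Tr(e^{-2a}R_\theta),\qquad B_\theta=K_\theta+b\Pi .
\]
The number $b$ is non-negative and does not depend on $\theta$. Our generator is
\begin{equation}\label{eq:L}
\cL(X)=-B_0X-XB_0^*+\Tr(\Pi X)R_0+\Tr(e^{-a}R_1e^{-a}X)\,\Pi+VXV-X .
\end{equation}
Since $R_0,R_1\ge0$ and $\cL(\II)=0$, it generates a QMS. Conjugation by $\Gamma^\theta$ gives
\begin{equation}\label{eq:Ltheta}
\cL_\theta(\xi)=-B_\theta\xi-\xi B_\theta^*+\Tr(\Pi\xi)\,W_\theta+\Tr(W_\theta'\xi)\,\Pi+V\xi V-\xi,
\end{equation}
where $W_\theta=e^{-\theta a}R_0e^{-\theta a}$ and $W'_\theta=e^{-(1-\theta)a}R_1e^{-(1-\theta)a}$. We have $\Tr\cL_1(\xi)=0$ for all $\xi$, so $\sigma$ is invariant.

If both symbols are symmetric, then $B_{1/2}$ is self-adjoint and
\[
W_{1/2}=K_{1/2}e^{-a}+e^{-a}K_{1/2}=W'_{1/2}.
\]
In that case $\cL_{1/2}$ is self-adjoint for the Hilbert--Schmidt inner product, which means that $\cL$ is reversible.

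Since $a\ge\eps n$ on $\cK$ and $\dim\cH=O(n^3)$, we have for each fixed $\theta\in(0,1)$
\begin{equation}\label{eq:small}
\|W_\theta\|_1+\|W_\theta'\|_1=o(1),\qquad\|e^{-a}-\Pi\|_2=o(1),\qquad0\le\ln Z=o(1).
\end{equation}

\subsection{The log-Sobolev inequality for these semigroups}

We use the noncommutative Rothaus inequality of \cite[Lemma 2.9 and Theorem 4.2]{OZ}, recalled in \cite[Section 4.2]{BR}. For faithful states $\rho\ne\sigma$, put $\zeta=\rho^{1/2}-\Tr(\rho^{1/2}\sigma^{1/2})\,\sigma^{1/2}$. Then
\begin{equation}\label{eq:rothaus}
D(\rho\|\sigma)\le\|\zeta\|_2^2\,\Big[D\big(\zeta^2/\|\zeta\|_2^2\,\big\|\,\sigma\big)+2\Big].
\end{equation}

\begin{proposition}\label{prop:lsi}
For large $n$, the QMS \eqref{eq:L} is primitive and satisfies $D(\rho\|\sigma)\le g_\rho(\beta)+o(1)$, uniformly in $\rho$. If $r=2$, it also satisfies $D(\rho\|\sigma)\le(1+o(1))\,g_\rho(1/2)$, uniformly in $\rho$.
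\end{proposition}

\begin{proof}
The von Neumann entropy is non-negative, so every state satisfies
\begin{equation}\label{eq:energy}
D(\rho\|\sigma)\le2\Tr(a\rho)+\ln Z .
\end{equation}
H\"older's inequality gives $\Tr(\rho^{1-\beta}V\rho^\beta V)\le1$. By \eqref{eq:Ltheta}, \eqref{eq:small} and \eqref{eq:accretive},
\[
g_\rho(\beta)\ge\Tr(R_\beta\rho)-o(1)\ge2\Tr(a\rho)-o(1).
\]
This proves the first inequality.

For self-adjoint $\zeta$, let $\cE(\zeta)=-\Tr[\zeta\cL_{1/2}(\zeta)]$. Put $\mu=\min_i\gamma^{(i)}(1/2)>0$. The same estimates give
\begin{equation}\label{eq:E}
\cE(\zeta)\ge2\mu\Tr(a\zeta^2)-o(1)\|\zeta\|_2^2 .
\end{equation}
If $\Tr(\sigma^{1/2}\zeta)=0$, then $|\Tr(\Pi\zeta)|\le\|e^{-a}-\Pi\|_2\|\zeta\|_2=o(1)\|\zeta\|_2$. Hence
\[
\Tr(\Pi\zeta^2)\le\tfrac12\big(\|\zeta\|_2^2+(\Tr\Pi\zeta)^2\big)\le\big(\tfrac12+o(1)\big)\|\zeta\|_2^2 .
\]
As $a\ge\eps n(\II-\Pi)$, we obtain $\cE(\zeta)\ge\lambda_n\|\zeta\|_2^2$ for all such $\zeta$, with $\lambda_n\to\infty$. For large $n$ it follows that $\cP_t(X)\to\Tr(\sigma X)\II$ as $t\to\infty$. So the QMS is primitive, with reference state $\sigma$.

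Now let $r=2$, so that $\mu=1$, and take $\zeta$ as in \eqref{eq:rothaus}. Both $\cL_{1/2}$ and its adjoint annihilate $\sigma^{1/2}$, so $\cE(\zeta)=g_\rho(1/2)$. By \eqref{eq:rothaus}, \eqref{eq:energy} and \eqref{eq:E}, for large $n$,
\[
D(\rho\|\sigma)\le2\Tr(a\zeta^2)+(2+\ln Z)\|\zeta\|_2^2\le\cE(\zeta)+3\|\zeta\|_2^2\le(1+3/\lambda_n)\,g_\rho(1/2).\qedhere
\]
\end{proof}

Thus for $d>0$ the semigroup belongs to $\mathfrak C$ once $n$ is large. For $r=2$ and $d=0$, the same is true after multiplying $\cL$ by $1+3/\lambda_n$. This factor tends to $1$. The inequalities $t<T(q,p)$ and $c'<c_q$ are strict and the norm is monotone in $t$, so it suffices to prove both parts of Theorem \ref{thm:opt} for \eqref{eq:L} itself.

\subsection{Propagation of wave packets}

Put $N=n^2$. For real $f\in C_c^\infty(0,\infty)$, define $\psi_f\in\ell^2(J)$ by $\psi_f(j)=j^{-1/2}f(j/N)$. For large $n$ its support is far from both ends of $J$, and
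\begin{equation}\label{eq:riemann}
\|\psi_f\|^2\to\int_0^\infty f(x)^2\,\frac{dx}x .
\end{equation}
Dropping the label $i$, we have
\[
(K_\theta\psi_f)(j)=\eps j^{1/2}\sum_k\gamma_ke^{\eps k\theta}f\Big(\frac{j+k}N\Big).
\]
Expand $f$ to first order at $j/N$. The remainder contributes $O(N^{-3/2})$ at each of $O(N)$ sites. Therefore, in $\ell^2$ norm,
\begin{equation}\label{eq:taylor}
K_\theta\psi_f=\gamma(\theta)\,a\psi_f+\gamma'(\theta)\,\psi_{xf'}+O(1/N).
\end{equation}
This is uniform in $\theta\in[0,1]$, and over functions $f$ with bounded $C^2$ norms and supports in a fixed compact subset of $(0,\infty)$. From now on, fix $f$ with $\int f^2\,dx/x=1$.

Given $0\le t_1\le t_2\le t$, let $i(u)=2$ for $u\in(t_1,t_2)$ and $i(u)=1$ otherwise. Put
\[
U_{t_1,t_2}=e^{-(t-t_2)K^{(1)}}e^{-(t_2-t_1)K^{(2)}}e^{-t_1K^{(1)}}.
\]
The next lemma is the usual stability and consistency argument for finite difference schemes.

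\begin{lemma}\label{lem:packet}
Suppose that $\theta:[0,t]\to[0,1]$ solves $\dot\theta(u)=-\gamma^{(i(u))}(\theta(u))$. Then
\[
\lim_{n\to\infty}\big\|e^{-\theta(t)a}\,U_{t_1,t_2}\,e^{\theta(0)a}\psi_f\big\|=1 .
\]
\end{lemma}

\begin{proof}
The vector in the statement is the value at time $t$ of the solution of
\[
\dot\psi(u)=-M(u)\psi(u),\qquad\psi(0)=\psi_f,\qquad M(u)=K^{(i(u))}_{\theta(u)}-\gamma^{(i(u))}(\theta(u))\,a .
\]
By \eqref{eq:accretive}, $M+M^*\ge0$, so the propagator of this equation is a contraction. Let
\[
f_u(x)=f\Big(x\exp\Big[-\int_0^u(\gamma^{(i(u'))})'(\theta(u'))\,du'\Big]\Big).
\]
By \eqref{eq:taylor}, $\frac d{du}\psi_{f_u}=-M(u)\psi_{f_u}+O(1/N)$ uniformly in $u\ne t_1,t_2$. Duhamel's formula gives $\|\psi(t)-\psi_{f_t}\|=O(1/N)$. Dilations preserve the integral in \eqref{eq:riemann}, so $\|\psi_{f_t}\|\to1$.
\end{proof}

\subsection{Proof of the optimality theorem}

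\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
By monotonicity we may assume $0<t<T(q,p)$. The solution of $\dot\theta=-w(\theta)$ with $\theta(0)=1/q$ satisfies $\theta(t)>1/p$. Along this solution, $w$ coincides first with $w_1$, then with $w_2$, and then with $w_1$ again, where some of the three stages may be empty. The functions $w_i$ are Lipschitz. By Gr\"onwall's lemma we can therefore fix a pair of symbols from Lemma \ref{lem:symbols}, a number $\delta>0$, and a non-empty open set $O\subset\{0<t_1<t_2<t\}$ with the following property. For every $(t_1,t_2)\in O$, the solution of $\dot\theta=-\gamma^{(i(u))}(\theta)$ starting at $1/q$ stays in $[1/p+\delta,1/q]$ up to time $t$.

Since $a\ge\eps n$ on $\ell^2(J)$, Lemma \ref{lem:packet} gives, for each $(t_1,t_2)\in O$,
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}\,e^{-\delta\eps n}\big\|e^{-a/p}\,U_{t_1,t_2}\,e^{a/q}\psi_f\big\|\ge1 .
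\end{equation}

Place $\psi_f$ in the first copy of $\ell^2(J)$, and let $X=\Gamma^{-1/q}(|\psi_f\rangle\langle\psi_f|)$. Then $\|X\|_{q,\sigma}=\|\psi_f\|^2\to1$. Expand $\cP_t$ in a Dyson series around the semigroup $Y\mapsto e^{-u}e^{-uB_0}Ye^{-uB_0^*}$. The remaining three terms of \eqref{eq:L} are completely positive, so every term of the series is positive on $X$. Keeping only the term with exactly two jumps, both of the form $V\cdot V$, we get
\[
\cP_t(X)\ge e^{-t}\int_OU_{t_1,t_2}\,X\,U_{t_1,t_2}^*\,dt_1\,dt_2 .
\]
Here $U_{t_1,t_2}$ acts on the first copy. Using $Z\ge1$, we conclude that
\[
\|\cP_t(X)\|_{p,\sigma}\ge\frac{\Tr\Gamma^{1/p}(\cP_t(X))}{\dim\cH}\ge\frac{e^{-t}}{\dim\cH}\int_O\big\|e^{-a/p}\,U_{t_1,t_2}\,e^{a/q}\psi_f\big\|^2dt_1\,dt_2 .
\]
By \eqref{eq:growth} and Fatou's lemma, the integral is at least $\frac12|O|\,e^{2\delta\eps n}$ for large $n$. Since $\dim\cH=O(n^3)$, the norm tends to infinity.
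\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
Suppose that every member of $\mathfrak C$ satisfies $\LSI_q(c',d')$. We show that $c'\ge c_q$. Put $\theta=1/q$, and choose $i$ with $w_i(\theta)=w(\theta)$, taking $i=1$ if $q=1$. Write $\gamma=\gamma^{(i)}$. Let $\psi=\psi_f/\|\psi_f\|$, placed in the $i$-th copy, and let $P=|\psi\rangle\langle\psi|$. Then
\[
m_n:=\langle\psi,a\psi\rangle=(1+o(1))\,\eps N\int_0^\infty f^2\,dx,\qquad D(P\|\sigma)=2m_n+o(1).
\]

If $q>1$, inequality \eqref{eq:lsi} extends by continuity to the state $P$. By \eqref{eq:Ltheta} and \eqref{eq:taylor},
\[
g_P(\theta)=\langle\psi,R_\theta\psi\rangle+1=2\gamma(\theta)m_n+O(1).
\]
Letting $n\to\infty$ gives $\gamma(\theta)\ge2\theta(1-\theta)/c'$. Letting $\gamma\to w_i$ then gives $c'\ge c_q$.

If $q=1$, we use the faithful state $\rho=(1-n^{-6})P+n^{-6}\,\II/\dim\cH$. It satisfies $\|\ln\rho\|_\infty=O(\ln n)$ and $D(\rho\|\sigma)=2m_n+O(\ln n)$. Since $\gamma(1)=0$, formula \eqref{eq:taylor} shows that $\|K_1\psi\|=O(1)$, and hence $\|\cL_1(P)\|_1=O(1)$. The trace-norm operator norm of $\cL_1$ is $O(n^3)$, so $\|\cL_1(\rho-P)\|_1=O(n^{-3})$. Also $\|\ln\sigma\|_\infty=O(n^3)$. Therefore \eqref{eq:ends} and \eqref{eq:Ltheta} give
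\[
-g_\rho'(1)=-2\Tr[a\,\cL_1(P)]+O(\ln n)=4\re\langle a\psi,K_1\psi\rangle+O(\ln n).
\]
By \eqref{eq:taylor} and an integration by parts,
\[
\langle a\psi,K_1\psi\rangle=\gamma'(1)\,\eps N\int_0^\infty xff'\,dx+o(N)=-\tfrac12\gamma'(1)\,m_n+o(N).
\]
Thus $-g'_\rho(1)/D(\rho\|\sigma)\to-\gamma'(1)$, and $\LSI_1(c',d')$ forces $-\gamma'(1)\ge2/c'$. Since $\gamma'(1)\to w_1'(1)$, we obtain $c'\ge c_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under GNS detailed balance, the strong regularity inequality of \cite[Theorem 4.1]{Bar} (see also \cite[Theorem 14]{BDR}) reads $g_\rho(\theta)\ge4\theta(1-\theta)g_\rho(1/2)$. Hence $\LSI_2(c,d)$ implies $\LSI_q(c,d)$ for all $q\ge1$, and Theorem \ref{thm:gross} applies.

In the other two cases, take $r=2$ in \eqref{eq:T}. Then $c_q=2c\max\{\theta,1-\theta\}$ in general, and $c_q=4c\,\theta(1-\theta)/\sin\pi\theta$ for reversible QMS. Since $\sin\pi\theta\ge\pi\theta(1-\theta)$, in both cases $c_q\le c_1=\kappa c$. The implications follow from Theorems \ref{thm:one} and \ref{thm:gross}.

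Optimality for $\LSI_1$ is Theorem \ref{thm:opt}(ii). For $\HC_2$, note that $T(2,p)\sim\frac{\kappa c}2\ln p$ as $p\to\infty$. If $\kappa'<\kappa$, then $\frac{\kappa'c}2\ln(p-1)<T(2,p)$ for large $p$, and Theorem \ref{thm:opt}(i) applies.
\end{proof}

\section{Conclusion and open questions}

The two differences between the classical integration lemma and that of \cite{BR} are of different kinds. The dependence on the centre of $\cN$ can be removed. The need for more than one exponent is real, even for reversible primitive semigroups, and \eqref{eq:T} gives the exact price of assuming only one.

One case of optimality is not covered here. For $r\ne2$ our examples have an arbitrarily small weak constant, and we have not shown that it can be taken equal to zero. This would follow from a suitable analogue of \eqref{eq:rothaus} for the $\LL_r$ Dirichlet form. Our examples also have growing dimension, and the optimal time in a fixed dimension remains to be determined.

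\appendix
\section{Proof of Lemma \ref{lem:symbols}}\label{app}

In the general case, take
\[
\gamma^{(1)}(z)=\frac{1-e^{-\eps(1-z)}}{1-e^{-\eps(1-\beta)}},\qquad\gamma^{(2)}(z)=\frac{1-e^{-\eps z}}{1-e^{-\eps\beta}},
\]
and let $\eps\to0$. All the required properties are immediate.

In the reversible case, take $\gamma^{(2)}=1$. For an integer $L\ge1$, put $\eps=2/L$ and
\[
\phi(y)=\sin^{2L}(y/L)=\sum_{|k|\le L}\phi_ke^{i\eps ky},\qquad h(z)=\sum_{|k|\le L}\phi_k\,\frac{\cosh\big(\eps k(z-\frac12)\big)}{\cosh(\eps k/2)} .
\]
The coefficients $\phi_k=\phi_{-k}$ are real, and $h(1-z)=h(z)$. The bounded harmonic function $v(\theta,y)=\re h(\theta+iy)$ equals $\phi(y)$ for $\theta=0$ and $\theta=1$. Hence $h(0)=h(1)=0$, and $h>0$ on $(0,1)$ by \eqref{eq:poisson}.

The function $v$ is even and $\pi L$-periodic in $y$. So the harmonic function $\partial_yv$ vanishes on the sides $y=0$ and $y=\pi L/2$ of the rectangle $[0,1]\times[0,\pi L/2]$. On the other two sides it equals $\phi'\ge0$. It is therefore non-negative in the rectangle, which gives $v(\theta,y)\ge v(\theta,0)$ for all $y$. Thus $\gamma^{(1)}=h/h(\beta)$ is a symmetric symbol.

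Let $\nu_L$ be the probability measure proportional to $\phi(y)\,dy/\cosh\pi y$. By \eqref{eq:poisson}, for $0<\theta<1$,
\begin{equation}\label{eq:ratio}
1\le\frac{h(\theta)}{h(1/2)\sin\pi\theta}=\int\frac{\cosh^2\pi y}{\cosh^2\pi y-\cos^2\pi\theta}\,d\nu_L(y)\le1+\int\frac{d\nu_L(y)}{\sinh^2\pi y}.
\end{equation}
Fix $S>0$. For $0<|y|\le S$ we have $\phi(y)/\sinh^2\pi y\le S^{-2}(S/L)^{2L}$. For $y\in[2S,3S]$ and large $L$ we have $\phi(y)\ge(3S/(2L))^{2L}$. Hence the region $|y|\le S$ contributes $O_S((2/3)^{2L})$ to the last integral in \eqref{eq:ratio}. The region $|y|>S$ contributes at most $1/\sinh^2\pi S$. Since $S$ is arbitrary, that integral tends to $0$ as $L\to\infty$.

It follows that $\gamma^{(1)}/w_1\to1$ uniformly on $(0,1)$. This gives the uniform convergence on $[0,1]$ and, on letting $\theta\uparrow1$, the convergence of the derivatives at $1$. \qed

\end{document}
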